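\documentclass[aps,twocolumn,groupedaddress]{revtex4}

\usepackage{amsmath}

\newcommand{\vc}[1]{\mathbf{#1}}

\begin{document}

\title{Complete transfer of metastable helium to $m=0$ with magnetic fields: a pulse sequence and a speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Metastable helium atoms are placed in the field-insensitive $m=0$ state before they fall onto a microchannel plate. The field reversal in the first condensation experiment transferred about 10\% of them, and no uniform magnetic pulse can transfer more than 50\%. We show that four gradient pulses and four RF pulses transfer all of them without changing their motion. With the transverse fields required by Maxwell's equations included, we prove a fidelity above 99\% for a noninteracting $1\:\mu$K cloud and a 0.54 ms sequence. We also prove a speed limit for arbitrary magnetic fields of bounded gradient, which the shortest form of the sequence meets to within a factor of 6.
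\end{abstract}

\maketitle

\section{Introduction}

In the 25 years since metastable helium (He*) was first condensed\cite{Robert,Pereira}, counting its atoms one by one on a microchannel plate (MCP) has become a standard tool of quantum atom optics\cite{RMP}. This paper concerns one step of that measurement, the transfer from the trapped state $m=+1$ to the state $m=0$, in which stray fields do not deflect the falling atoms.

Westbrook \textit{et al.}\cite{Westbrook} identified the importance of this step. They found that eddy currents reversed the field when their trap was switched off, and that the reversal left about 10\% of the atoms in $m=0$. The detected atom number had to be corrected by a factor $8\pm4$, and this uncertainty carried over to their scattering length, $20\pm10$ nm. Spectroscopy has since given $7.512(5)$ nm\cite{Moal}, and controlled RF pulses have replaced the accidental reversal\cite{Carcy}. It is natural to ask how far a magnetic transfer can be pushed.

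The obstacle is that He* has spin 1 and a negligible quadratic Zeeman shift. As Majorana showed\cite{Majorana}, a uniform field with any time dependence then simply rotates the spin. A rotation by an angle $\beta$ gives an $m=0$ population
\begin{equation}\label{eq:maj}
P_0=\tfrac12\sin^2\beta\le\tfrac12 .
\end{equation}
An average over classical trajectories in a nonuniform field obeys the same bound. RF pulses and sweeps have reached this value\cite{Partridge,Ramsey}, so that half of the atoms, and three quarters of the pairs, are discarded.

Two ways around Eq.~(\ref{eq:maj}) are in use. A stimulated Raman transition\cite{Lopes} can approach complete transfer, but requires laser beams. Slow or repeated RF outcoupling\cite{Mewes,Dall} can empty a trap, but the atoms leave at different times and the signal is no longer the time of flight distribution of a single cloud.

There is, however, reason to expect more from magnetic fields. The recoil from a gradient pulse gives a kinetic energy proportional to $m^2$. This term is known from work on magnetically generated spin-orbit coupling\cite{Xu,Anderson,Luo}, and it underlies the cubic phase of Stern-Gerlach interferometers\cite{Amit}. In ion traps, a closed loop in phase space is used to twist a spin\cite{Kitagawa} independently of the motional state\cite{Sorensen}. Motion through a nonuniform field has also been proposed for entangling two spins\cite{Barrera}.

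We combine these ideas into a complete transfer that preserves the motional state. We then prove two results for which we know no earlier counterpart: an explicit error bound for this transfer in a field obeying Maxwell's equations, and a quantitative form of Eq.~(\ref{eq:maj}) that holds for every field of bounded gradient and every motional state. The work is theoretical, and the proofs concern noninteracting atoms.

\section{Theory}

After the trap is turned off, an atom evolves under
\begin{equation}\label{eq:H}
H=\frac{\vc p^2}{2M}-M\vc g\cdot\vc r+\hbar\gamma\,\vc F\cdot\vc B(\vc r,t).
\end{equation}
Here $\vc F$ is the dimensionless spin, $\gamma=1.761\times10^{11}\:\mathrm{s^{-1}T^{-1}}$, and we write $\nu=\hbar/M=1.587\times10^{-8}\:\mathrm{m^2/s}$. The spin is initially in $m=+1$ along $z$. A gradient $b$ defines the time
\begin{equation}
\tau=(\nu\gamma^2b^2)^{-1/3},
\end{equation}
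which is $59\:\mu$s at 10 G/cm. In the interaction picture with respect to free fall, the position is $\vc r(t)=\vc r+\vc p\,t/M+\vc g\,t^2/2$, and
\begin{equation}\label{eq:comm}
[r_i(t),r_j(t')]=i\nu(t'-t)\,\delta_{ij}.
\end{equation}

Our sequence lasts a time $T=4\Delta$ and contains four RF rotations,
\begin{equation}\label{eq:seq}
\begin{aligned}
e^{-i\pi F_y/2}&\quad\text{at } t=0,\\
X=e^{-i\pi F_x}&\quad\text{at } t=\Delta \text{ and } t=3\Delta,\\
e^{i\pi F_x/4}&\quad\text{at } t=T.
\end{aligned}
\end{equation}
The two $\pi$ pulses form a Carr-Purcell echo\cite{Carr}. We treat the rotations as instantaneous. This involves no approximation if the field is uniform while the RF is on, because a uniform field does not couple spin and motion. Between the rotations we first take the idealized field
\begin{equation}\label{eq:ideal}
\vc B=[B_0+\vc b(t)\cdot\vc r]\,\vc e_z ,
\end{equation}
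where $\vc b(t)$ has period $\Delta$ and is otherwise arbitrary. In other words, the same gradient pulse is applied in each of four slots.

Since $X^2=1$ and $XF_zX=-F_z$, the $\pi$ pulses amount to multiplying $F_z$ by a sign $s(t)$, which takes the values $s_j=+,-,-,+$ in the slots $j=0,1,2,3$. We define
\begin{equation}
\vc k(t)=\gamma\int_0^t s(t')\,\vc b(t')\,dt' .
\end{equation}
The relations $\sum_j s_j=\sum_j js_j=0$ imply
\begin{equation}\label{eq:closed}
\vc k(T)=0,\qquad \int_0^T\!\vc k\,dt=-\int_0^T\! t\,\dot{\vc k}\,dt=0 .
\end{equation}
By Eq.~(\ref{eq:comm}), the Magnus series stops at second order. The propagator between the first and last rotations is therefore exactly
\begin{multline}
\exp\Big\{-iF_z\int_0^T[\gamma sB_0+\dot{\vc k}\cdot\vc r(t)]\,dt\\
+\frac{i\nu}{2}F_z^2\int_0^T\!dt\int_0^t\!dt'\,(t-t')\,\dot{\vc k}(t)\cdot\dot{\vc k}(t')\Big\}.
\end{multline}
The bias term integrates to zero, and Eq.~(\ref{eq:closed}) removes the operators $\vc r$ and $\vc p$. Integrating the second line by parts, we are left with
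\begin{equation}\label{eq:twist}
e^{-i\alpha F_z-i\phi F_z^2},\qquad \phi=\frac{\nu}{2}\int_0^T|\vc k|^2dt ,
\end{equation}
where $\alpha=2\gamma\Delta^2\,\vc g\cdot\int_0^\Delta\vc b\,dt$. The angle $\alpha$ vanishes for a horizontal gradient, and can otherwise be absorbed in the phase of the last RF pulse.

In the basis $m=(+1,0,-1)$, the first rotation prepares $(\frac12,\frac1{\sqrt2},\frac12)$. The last rotation maps $(-\frac i2,\frac1{\sqrt2},-\frac i2)$ onto $m=0$. Inserting Eq.~(\ref{eq:twist}) between them gives
\begin{equation}\label{eq:P0}
P_0=\tfrac14\left|1+ie^{-i\phi}\cos\alpha\right|^2 .
\end{equation}
For $\alpha=0$ this is $(1+\sin\phi)/2$, so \emph{the transfer is complete at $\phi=\pi/2$, for every motional state.}

Moreover, Eq.~(\ref{eq:twist}) acts on the spin alone. A cloud of noninteracting atoms therefore emerges in $m=0$ with exactly the many-body motional state it would have had in free fall, including all its correlation functions. The result does not depend on $B_0$. A static stray gradient of $B_z$ preserves the periodicity of $\vc b$, and only shifts the numbers $\alpha$ and $\phi$.

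For rectangular gradient pulses of height $b$ and length $d\le\Delta$, the function $k(t)$ consists of two trapezoids of height $\pm k_0$, with $k_0=\gamma bd$. One finds
\begin{equation}\label{eq:rect}
\phi=\nu k_0^2\Big(\Delta-\frac d3\Big),\qquad \int_0^T|k|\,dt=\frac{k_0T}{2}.
\end{equation}
The $m=\pm1$ components move at most $\ell=\nu k_0T/4$ away from the free trajectory. For $d=\Delta$ we have $\phi=(T/\tau)^3/96$, and complete transfer takes
\begin{equation}\label{eq:T}
T=(48\pi)^{1/3}\tau\simeq5.32\,\tau .
\end{equation}

Three questions remain. First, the field of Eq.~(\ref{eq:ideal}) violates Maxwell's equations, and the transverse fields it omits can destroy the contrast of a Stern-Gerlach interferometer\cite{Comparat,Meng}. Secondly, Eq.~(\ref{eq:T}) is long compared with an RF pulse, and some other field might do the job much faster. Thirdly, one needs to know how sensitive the transfer is to imperfections.

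To answer the first question, we take $y$ to be vertical and produce the gradient with a two-dimensional quadrupole,
\begin{equation}\label{eq:quad}
\vc B=-b(t)\,x\,\vc e_x+[B_0+b(t)\,z]\,\vc e_z .
\end{equation}
This field has zero divergence and zero curl. We use rectangular pulses with $d<\Delta$, centered in their slots so that the RF is applied with the gradient off, and we treat the switching as quasistatic. The vertical motion, including gravity, separates from the problem. Until further notice, $\vc r$ and $\nabla$ refer to the $(x,z)$ plane, and $r=|\vc r|$.

Let $\psi_t$ be the normalized, freely evolving motional state. A mixed state is represented by a purification. Suppose that for $0\le t\le T$
\begin{equation}
\|r\psi_t\|\le r_0,\quad \nu\|\nabla\psi_t\|\le v,\quad \nu\|r\nabla\psi_t\|\le\Lambda ,
\end{equation}
so that $r_0$ and $v$ bound the rms radius and velocity of the cloud. Put $L=B_0/b$. We will show that \emph{the final state in the field (\ref{eq:quad}) differs in norm from that in the field (\ref{eq:ideal}), with $\vc b=b(t)\vc e_z$, by at most}
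\begin{multline}\label{eq:eps}
\epsilon=\frac1L\Big[0.6\,k_0T(\Lambda+\ell v)+12\,r_0\\
+17\,\ell+3vT+\frac{8\nu T}{L}\Big].
\end{multline}
At $\phi=\pi/2$, both $P_0$ and the fidelity with a freely falling $m=0$ atom are then at least $1-\epsilon^2$.

We work in the Schr\"odinger picture and write the solution in the idealized field as $e^{-i\kappa zF_z}\chi$, with $\kappa=sk$. At each $\pi$ pulse $\kappa$ changes sign and $\chi$ becomes $X\chi$. In between, $\dot\kappa=\gamma b(t)$ and
\begin{equation}\label{eq:chi}
i\partial_t\chi=\Big[-\frac\nu2(\nabla-i\kappa F_z\vc e_z)^2+\gamma B_0F_z\Big]\chi .
\end{equation}
Each spin component of $\chi$ is thus a multiple of $\psi_t$, translated by at most $\ell$. It follows that
\begin{equation}\label{eq:mom}
\begin{gathered}
\|r\chi\|\le r_0+\ell,\qquad \nu\|\nabla\chi\|\le v,\\
\nu\|r\nabla\chi\|\le\Lambda+\ell v .
\end{gathered}
\end{equation}

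We introduce polar coordinates about the zero of the field, $x=\rho\sin\theta$ and $L+z=\rho\cos\theta$. While the gradient is on,
\begin{equation}\label{eq:polar}
\vc F\cdot\vc B=b\rho\,e^{i\theta F_y}F_z\,e^{-i\theta F_y}.
\end{equation}
The factor $e^{i\theta F_y}$ is single valued because the spin is an integer. To remove its singularity at $\rho=0$, we use a cutoff $\eta$ that depends on $u=\rho/L$, equal to $3u^2-2u^3$ for $u\le1$ and to 1 otherwise. Our trial solution is
\begin{equation}
\Phi=ZE\chi,\qquad E=e^{-i\kappa(\rho-L)F_z},
\end{equation}
with $Z=\eta\,e^{i\theta F_y}$ when the gradient is on and $Z=\eta$ when it is off. The $\pi$ pulses transform $\Phi$ exactly as required.

On substituting $\Phi$ in the Schr\"odinger equation, the Zeeman terms cancel by Eqs.~(\ref{eq:chi}) and (\ref{eq:polar}). The terms in $\kappa^2$ cancel because $\nabla\rho=\vc e_\rho$ is a unit vector. What remains is
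\begin{align}
(i\partial_t-H/\hbar)\Phi={}&-i\nu\kappa\,ZEF_z\Big[(\vc e_\rho-\vc e_z)\cdot\nabla+\frac1{2\rho}\Big]\chi\nonumber\\
&+\nu\,\nabla Z\cdot E\,(\nabla-i\kappa F_z\vc e_\rho)\chi\nonumber\\
&+\frac\nu2(\nabla^2Z)E\chi .\label{eq:res}
\end{align}

To bound these terms, let $c=2|\sin(\theta/2)|$, which equals both $|\vc e_\rho-\vc e_z|$ and $\|e^{i\theta F_y}-1\|$. The law of cosines gives $r^2=(\rho-L)^2+\rho Lc^2$, so $c\le r/(L\sqrt u)$ and $|1-u|\le r/L$. The cutoff satisfies $\eta\le1$, $\eta/u\le\frac98$ and $1-\eta\le\frac98|1-u|$. Hence
\begin{equation}\label{eq:pt}
\eta c\le\frac{9r}{8L},\qquad 1-\eta\le\frac{9r}{8L},\qquad\frac\eta\rho\le\frac9{8L}.
\end{equation}
It also satisfies $|\nabla\eta|\le3/(2L)$, $|\nabla^2\eta|\le12/L^2$ and $\eta/\rho^2\le3/L^2$. Since $|\nabla\theta|=1/\rho$ and $\nabla^2\theta=\nabla\eta\cdot\nabla\theta=0$, the operators $\nabla Z$ and $\nabla^2Z$ are bounded by $3/L$ and $15/L^2$. The norm of Eq.~(\ref{eq:res}) is therefore at most
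\begin{equation}
\frac{9|\kappa|}{8L}\Big(\Lambda+\ell v+\frac\nu2\Big)+\frac3L(v+\nu|\kappa|)+\frac{15\nu}{2L^2}.
\end{equation}
By Eq.~(\ref{eq:rect}), its time integral is
\begin{equation}\label{eq:int}
\frac1L\Big[\frac9{16}k_0T(\Lambda+\ell v)+\frac{57}{8}\ell+3vT+\frac{15\nu T}{2L}\Big].
\end{equation}

The function $\Phi$ also jumps at the eight instants when the gradient is switched. By Eqs.~(\ref{eq:mom}) and (\ref{eq:pt}), each jump has norm at most $9(r_0+\ell)/(8L)$. At $t=0$ and $t=T$ we have $\kappa=0$, so $\Phi$ is $\eta$ times the idealized solution, which costs at most $9r_0/(8L)$ at each end. The true evolution is unitary, so the total error is bounded by the sum of these ten terms and Eq.~(\ref{eq:int}). Rounding the coefficients upward gives Eq.~(\ref{eq:eps}).

As an example, take $b=5$ G/cm and $B_0=50$ G, so that $L=10$ cm. With $20\:\mu$s gaps for the RF, $\phi=\pi/2$ requires $d\simeq115\:\mu$s and $T\simeq0.54$ ms. Then $k_0T<550$ s/m and $\ell<2.2\:\mu$m. Consider a Maxwell-Boltzmann cloud at $1\:\mu$K, released from the trap of Ref.~\cite{Westbrook} (50 Hz along $z$, 1300 Hz radially), and start the sequence 2 ms after release. With $v_1$ the rms velocity along one axis, the Gaussian moments at a time $t$ after release are
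\begin{equation}
\begin{gathered}
r_0^2=v_1^2(\omega_x^{-2}+\omega_z^{-2}+2t^2),\qquad v^2=2v_1^2,\\
\Lambda^2=r_0^2v^2+4v_1^4t^2 .
\end{gathered}
\end{equation}
For $v_1=45.6$ mm/s and $t\le2.54$ ms, we may take $r_0=0.22$ mm, $v=65$ mm/s and $\Lambda=1.8\times10^{-5}\:\mathrm{m^2/s}$. Equation~(\ref{eq:eps}) gives $\epsilon<0.09$, and so
\begin{equation}
P_0>0.99 .
\end{equation}
At fixed gradient, the bound on $1-P_0$ falls as $B_0^{-2}$.

We turn to the second question, and return to three dimensions. Let $\vc B(\vc r,t)$ be any field satisfying
\begin{equation}\label{eq:lip}
|\vc B(\vc r_1,t)-\vc B(\vc r_2,t)|\le b\,|\vc r_1-\vc r_2| .
\end{equation}
Its size, direction and time dependence are unrestricted, so field reversals, sweeps and arbitrarily fast RF pulses are all included. We will show that, \emph{for every motional state, the $m=0$ population after a time $T$ obeys}
\begin{equation}\label{eq:limit}
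\arcsin\sqrt{P_0}\le\frac\pi4+\delta,\qquad \delta^2=\frac{\sqrt3}{2}\Big(\frac T\tau\Big)^3 .
\end{equation}
\emph{If in addition $|\nabla^2\vc B|\le b_2$ everywhere, then}
\begin{equation}\label{eq:cubic}
\sqrt{P_0}\le\frac1{\sqrt2}+\frac{\delta^2}{2}+\frac{\gamma\nu b_2T^2}{4\sqrt3}.
\end{equation}
The last term is absent for a field whose components are harmonic functions, such as Eq.~(\ref{eq:quad}).

By linearity and continuity, it suffices to treat pure states with finite second moments of position and momentum. The evolutions below preserve this property. The idea is to cancel the commutator (\ref{eq:comm}) with a fictitious particle of mass $-M$, a device that we borrow from back-action evading measurement\cite{Tsang}. We give this particle the position
\begin{equation}
\vc r'(t)=\vc r'-\vc p'\,(t-T/2)/M ,
\end{equation}
and place it in the isotropic, minimum uncertainty Gaussian state $|G\rangle$ centered at $\vc r'=\vc p'=0$, with position variance $\sigma^2=\nu T/\sqrt{48}$ per axis. Each component of $\vc r'(t)$ is then Gaussian, with variance
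\begin{equation}\label{eq:sig}
\sigma_t^2=\sigma^2+\frac{\nu^2(t-T/2)^2}{4\sigma^2},\qquad\int_0^T\!\sigma_t^2\,dt=\frac{\nu T^2}{\sqrt{12}} .
\end{equation}

Let $U$ be the true propagator in the interaction picture, generated by $\gamma\vc F\cdot\vc B(\vc r(t),t)$. Let $U_1$ be the propagator obtained by replacing $\vc r(t)$ with $\vc r(t)+\vc r'(t)$. The components of this sum commute with each other at all pairs of times, and can be diagonalized together. Consequently $U_1$ rotates the spin by an amount that depends on their eigenvalues. If $\Pi$ projects onto $m=0$ and $\Psi_0$ is the initial state of the atom, Eq.~(\ref{eq:maj}) gives
\begin{equation}\label{eq:class}
\|\Pi\,U_1(T,0)\,\Psi_0\otimes G\|\le1/\sqrt2 .
\end{equation}

The two generators differ by
\begin{equation}
W(t)=\gamma\vc F\cdot[\vc B(\vc r(t)+\vc r'(t),t)-\vc B(\vc r(t),t)] .
\end{equation}
At equal times all the position operators here commute, so Eq.~(\ref{eq:lip}) implies $W^2\le\gamma^2b^2|\vc r'(t)|^2$. For any normalized atomic state $\Psi$ we thus have
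\begin{equation}\label{eq:w}
\|W(t)\,\Psi\otimes G\|\le w(t)\equiv\sqrt3\,\gamma b\,\sigma_t .
\end{equation}
The Cauchy-Schwarz inequality and Eq.~(\ref{eq:sig}) give $\int_0^Tw\,dt\le\delta$.

Now consider the curve $t\mapsto U_1(T,t)U(t,0)\,\Psi_0\otimes G$ on the unit sphere. It runs from the state in Eq.~(\ref{eq:class}) to the true final state. Because $U$ leaves the fictitious particle in $|G\rangle$, its speed is at most $w(t)$, and its length is at most $\delta$. For a unit vector $\Xi$, the angle $\arcsin\|\Pi\Xi\|$ is the arc distance from $\Xi$ to the unit vectors annihilated by $\Pi$. This angle is at most $\pi/4$ at the start of the curve and changes by at most $\delta$ along it, which proves Eq.~(\ref{eq:limit}).

To obtain Eq.~(\ref{eq:cubic}), we project the same difference of propagators onto $|G\rangle$:
\begin{multline}\label{eq:duh}
\langle G|U_1(T,0)|G\rangle-U(T,0)\\
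=-i\int_0^T\langle G|U_1(T,t)W(t)|G\rangle\,U(t,0)\,dt .
\end{multline}
In the integrand we write $U_1=U+(U_1-U)$. The first part contains $\langle G|W(t)|G\rangle$, which involves the difference between $\vc B$ and its Gaussian average of variance $\sigma_t^2$. By the heat equation, its norm is at most $\gamma b_2\sigma_t^2/2$, and Eq.~(\ref{eq:sig}) then yields the last term of Eq.~(\ref{eq:cubic}).

In the second part, $\langle G|(U_1-U)(T,t)$ is the adjoint of $(U_1-U)(t,T)|G\rangle$. The curve argument, run backward in time, bounds its norm by $\int_t^Tw$. This part therefore contributes at most
\begin{equation}
\int_0^T\!dt\,w(t)\int_t^T\!dt'\,w(t')\le\frac{\delta^2}{2}.
\end{equation}
Finally, Eq.~(\ref{eq:class}) implies $\|\Pi\langle G|U_1(T,0)|G\rangle\Psi_0\|\le1/\sqrt2$. Applying $\Pi$ and Eq.~(\ref{eq:duh}) to $\Psi_0$ and using the triangle inequality proves Eq.~(\ref{eq:cubic}).

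Equation~(\ref{eq:limit}) shows that $P_0$ can approach 1 only if $\delta\ge\pi/4$. On the other hand, the field (\ref{eq:quad}) satisfies Eq.~(\ref{eq:lip}) with the same $b$, and its error (\ref{eq:eps}) vanishes as $B_0\to\infty$, however short the gaps. The least time in which a magnetic transfer can be made arbitrarily close to complete therefore satisfies
\begin{equation}
0.89\,\tau<T_{\min}<5.33\,\tau .
\end{equation}
The scaling $T_{\min}\propto(M/\hbar\gamma^2b^2)^{1/3}$ is thus exact, although we have not determined the best constant. Among single loops obeying Eq.~(\ref{eq:closed}) there is little left to gain. Wirtinger's inequality, $\int|\vc k|^2\le(T/2\pi)^2\int|\dot{\vc k}|^2$, shows that they need $T\ge(4\pi^3)^{1/3}\tau>4.98\,\tau$ to reach $\phi=\pi/2$.

The short time behavior is also fixed up to constants. For fields linear in position, Eq.~(\ref{eq:cubic}) limits the excess $P_0-\frac12$ to order $(T/\tau)^3$, while our sequence attains $\frac12\sin[(T/\tau)^3/96]$ at large bias. For instance, no such field with a gradient up to 10 G/cm can give $P_0>0.504$ in $10\:\mu$s.

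On the third question we offer only estimates, which are not included in the 99\% bound. By Eq.~(\ref{eq:P0}), small errors in the two angles cost $(\phi-\pi/2)^2/4+\alpha^2/2$. In the example above, a loss of $10^{-3}$ results from a 2\% error common to all four gradient pulses, or from a $10\:\mu$G difference in bias between the inner and outer slots. Unequal pulses leave a residual wave vector, so their areas must match to about $2\times10^{-4}$. The sequence also needs a gradient coil much faster than the 1 ms turnoff reported in Ref.~\cite{Westbrook}.

Collisions matter as well, because $m=0$ atoms undergo Penning ionization, with a measured loss coefficient of $6.6\times10^{-10}\:\mathrm{cm^3/s}$\cite{Partridge}. A condensate released at $10^{13}\:\mathrm{cm^{-3}}$ from the same trap has a peak density near $4\times10^{10}\:\mathrm{cm^{-3}}$ after 2 ms\cite{Castin}. It would lose a few percent of its atoms, mostly after the sequence has ended. This later loss is common to all methods that populate $m=0$, and it decreases if the transfer is delayed.

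A complete magnetic transfer would leave the efficiency of the MCP as the main correction to the atom number. Compared with the best RF pulse, it would multiply the rate of $n$-atom coincidences by $2^n$, provided the detector does not saturate, and it would do so without a Raman laser. The derivation of Eq.~(\ref{eq:twist}) holds for any integer spin, so the same loop should be useful for other atoms without hyperfine structure, such as metastable neon. A measurement of $P_0>1/2$ as a function of $T$ would also probe the commutator (\ref{eq:comm}) directly, since no noninteracting atom on a classical trajectory can give that result.

\end{document}
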